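\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[width=5.9in,height=8.4in,centering]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\n}{\mathfrak{n}}
\renewcommand{\d}{{\rm d}}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{Critical points and decompositions of alternating tensors}
\author{Claude}
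\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 14N07, Secondary 14M15, 14F17, 15A75}
\keywords{alternating tensor, Grassmannian, critical space, singular value,
logarithmic forms}

\begin{abstract}
If $f$ is an alternating tensor of order $k$ on an $n$-dimensional inner
product space, the decomposable tensors that are critical for the distance
to $f$ lie in a linear space $H_f$, the critical space of $f$. We show that
they span $H_f$ when $f$ is general, for all $k$ and $n$. It follows that a
general alternating tensor, and each of its critical approximations of low
rank, is a linear combination of its critical decomposable tensors. It also
follows that the singular values determine a general alternating tensor up
to orthogonal transformations and finitely many choices.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $E=\C^n$, with a nondegenerate symmetric bilinear form. The Gram
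determinant extends the form to $\Lambda^kE$, and identifies this space with
$V=\Lambda^kE^*$. Write $q(x)=\ip{x,x}$, and let $\widehat X$ be the cone of
nonzero decomposable tensors, lying over the Grassmannian $X=\Gr(k,E)$. A
\emph{critical tensor} of $f\in V$ is a critical point of the squared
distance $q(f-x)$ on $\widehat X$. For general $f$, the critical tensors
correspond to the critical points of the two-valued function
\begin{equation}\label{eq:phi}
\phi_f=f\,q^{-1/2}
\end{equation}
on $X\setminus\{q=0\}$. The critical values of $\phi_f$, defined up to sign,
are the \emph{singular values} of $f$. Every critical tensor lies in the
\emph{critical space}
\begin{equation}\label{eq:H}
H_f=(\so(E)\cdot f)^\perp ,
\end{equation}
and so does $f$. When $k=2$, the critical tensors of a general $f$ are the
summands of its normal form $\sum_i\sigma_i\,e_{2i-1}\wedge e_{2i}$, and
they are a basis of $H_f$. For larger $k$ there is no such normal form, and
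it is not evident that $f$ is a combination of its critical tensors at all.

The corresponding problem for ordinary and symmetric tensors has received
considerable attention. Friedland and Ottaviani \cite{FO} counted the
critical tensors of rank one, and Ottaviani and Paoletti \cite{OP} found
linear equations for them. Draisma, Ottaviani and Tocino \cite{DOT} proved
that they span the critical space of a general partially symmetric tensor
whose format satisfies certain triangle inequalities, and so obtained a
version of the Eckart--Young theorem. Without these inequalities the span
may be smaller: see Sodomaco and Turatti \cite{ST}, and the recent work of
Turatti and Ventura \cite{TV}. Ottaviani \cite{Ott} defined the critical
space for any orthogonally invariant variety, Grassmannians included, and
showed that it contains the critical points. As far as we know, the
converse has remained open for alternating tensors of order
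$3\le k\le n-3$.

This paper settles the alternating case. Theorem~\ref{thm:main} states that
\emph{the critical tensors of a general $f\in V$ span $H_f$, for every $k$
and $n$}. In contrast with ordinary tensors, no format is exceptional.
The consequences for approximation and for singular values are
Corollaries~\ref{cor:EY} and~\ref{cor:values}.

The argument of \cite{DOT} rests on a description of the critical set as the
zero scheme of a section of a homogeneous bundle. On a Grassmannian, the
divisor $q=0$ has the singularities of a symmetric determinant, and the
vector fields tangent to it do not form a bundle. Our proof has two parts.
In \S\ref{sec:koszul}, we bound the space of linear forms that vanish on a
critical set, using Koszul complexes on a blowup. The first bound,
Theorem~\ref{thm:gl}, holds for an arbitrary quadratic form in place of $q$,
however degenerate. It uses the Koszul complex of first-order differential
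operators, familiar from Green's generalization of Macaulay's theorem
\cite{Gre}. The second, Theorem~\ref{thm:cong}, concerns a subvariety of the
Grassmannian of lines. There we resolve the critical set by a complex of
logarithmic forms, a technique used for master functions by Silvotti
\cite{Sil} and by Cohen, Denham, Falk and Varchenko \cite{CDFV}.

In \S\ref{sec:span}, we degenerate $f$ to a tensor on a hyperplane of $E$.
Two families of critical points survive. One is handled by induction, and
the other by the results of \S\ref{sec:koszul}. Three small formats require
explicit tensors, which are given in \S\ref{sec:examples}. No machine
computation is used.

\section{The critical scheme}\label{sec:geom}

Here we collect the properties of critical sets that will be needed, first
on any smooth variety and then on the Grassmannian.

\subsection{The universal family}\label{ss:univ}
Let $X$ be a smooth, connected projective variety of dimension $d$, let $L$
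be a very ample line bundle, and put $V=H^0(X,L)$. Fix a nonzero
$q\in H^0(X,L^2)$, and let $M=X\setminus\{q=0\}$. For $f\in V$, the critical
scheme $Z(f)=Z(f,q)\subseteq M$ of $\phi_f$ is the zero scheme of
\[
\nabla f=\d f-\frac f2\,\frac{\d q}{q}\in H^0(M,\Omega^1\otimes L).
\]
Let $I(f)=I(f,q)\subseteq V$ be the space of sections that vanish on the
scheme $Z(f)$.

Denote by $\A$ the Atiyah bundle of $L$. Its sections are the
$\C^*$-invariant vector fields on the punctured cone $\widehat X$, and it
fits into an exact sequence
\begin{equation}\label{eq:atiyah}
0\to\OO_X\to\A\to T_X\to0,
\end{equation}
where $1$ maps to the Euler field. It acts by differentiation on the powers
of $L$. The induced map $V\otimes\OO_X\to\A^*\otimes L$ is surjective, since
$L$ is very ample. Over $M$, the fields $\theta$ with $\theta q=0$ split
\eqref{eq:atiyah}, and $Z(f)$ is defined by the equations $\theta f=0$ for
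these $\theta$.

It follows that $\Sigma=\{(x,f)\in M\times V\colon\nabla f(x)=0\}$ is a
vector bundle over $M$, with $\dim\Sigma=\dim V$. So for general $f$, the
scheme $Z(f)$ is finite and reduced: all critical points are nondegenerate.
By Bertini's theorem, a general $f$ has no zero on $Z(f)$.

\begin{lemma}\label{lem:semi}
Let $Z_0$ be a finite open subscheme of $Z(f_0)$. For $f$ near $f_0$, it
deforms to an open subscheme $Z_0(f)\subseteq Z(f)$, and the spaces
$H^0(Z_0(f),L)$ form a holomorphic vector bundle. In particular, for
general $f$,
\[
\dim I(f)\le\dim\{g\in V\colon g|_{Z_0}=0\}.
\]
\end{lemma}
\begin{proof}
A map between complex manifolds of equal dimension is finite and flat near
an isolated point of a fibre. Apply this to $\Sigma\to V$, and use the
semicontinuity of rank.
\end{proof}

\subsection{Grassmannians}
Return to $X=\Gr(k,E)$, with $L=\OO(1)$ and $q$ the Gram determinant. Put
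$m=n-k$, so that $d=km$. We call $(k,m)$ the \emph{format}. The Hodge star
is an $SO(E)$-equivariant isometry that preserves decomposability, so the
formats $(k,m)$ and $(m,k)$ are equivalent. We have $H^0(X,\A)=\gl(E)$, with
\[
(bf)(x_1,\dots,x_k)=\sum_if(x_1,\dots,bx_i,\dots,x_k).
\]
Since $\so(E)$ annihilates $q$,
\begin{equation}\label{eq:easy}
\so(E)f\subseteq I(f).
\end{equation}

The pairs $(x,f)$ for which $x$ is a critical tensor of $f$ form an affine
bundle over $\widehat X$, of total dimension $\dim V$; see \cite{DHOST}.
Hence the critical tensors of a general $f$ are not isotropic. They are the
tensors $f(x)x/q(x)$ for $[x]\in Z(f)$, and their span is $I(f)^\perp$. Our
task is therefore to show that \eqref{eq:easy} is an equality.

\subsection{A degenerate quadric}\label{ss:q0}
Choose a unit vector $e\in E$, and let $E'=e^\perp$. Write
\[
f=u+e^*\wedge v,\qquad u\in\Lambda^kE'^*,\quad v\in\Lambda^{k-1}E'^*.
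\]
For $x=x'+e\wedge x''$ with $x',x''\in\Lambda E'$, set $q_0(x)=q(x'')$. A
point of $X$ at which $q_0\ne0$ has the form $(e+w)\wedge y$, where
$[y]\in\Gr(k-1,E')$ and $w\in E'/[y]$. In these coordinates,
\begin{equation}\label{eq:lagrange}
f\,q_0^{-1/2}=\frac{v(y)+u(w\wedge y)}{q(y)^{1/2}}.
\end{equation}
Let $S$ and $Q$ be the tautological subbundle and quotient bundle on
$\Gr(k-1,E')$. Then $u$ is a section of the globally generated bundle
$Q^*(1)$, of rank $m$. For general $u$, it vanishes transversally along
\[
Y=\{[y]\colon u(w\wedge y)=0\text{ for all }w\in E'\}.
\]
The variable $w$ in \eqref{eq:lagrange} is a Lagrange multiplier, so
projection to $[y]$ identifies $Z(f,q_0)$ with $Z(v|_Y,q|_Y)$.

Let $\n=\{b\in\gl(E)\colon bE'=0,\ be\in E'\}$. This algebra annihilates
$q_0$, so
\begin{equation}\label{eq:n}
\n f=\{e^*\wedge\iota_wu\colon w\in E'\}\subseteq I(f,q_0).
\end{equation}

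\subsection{Stabilizers}

\begin{lemma}\label{lem:so}
If $k,m\ge3$, then $\dim\so(E)f=\binom n2$ for general $f$.
\end{lemma}
\begin{proof}
In format $(3,3)$, the algebra $\so_6\cong\mathfrak{sl}_4$ acts on
$V\cong\Sym^2\C^4\oplus(\Sym^2\C^4)^*$, and a general pair of quadratic
forms has finite stabilizer. By duality, it remains to pass from $(k,m-1)$
to $(k,m)$. For $f=u$, we have $\so(E)u=\so(E')u\oplus\n u$. If $u$ is
general, the map $w\mapsto\iota_wu$ is injective, because $[w]$ varies in
$\P^{n-2}$, while $\iota_wu=0$ imposes $\binom{n-2}{k-1}>n-2$ conditions.
The dimension of the sum is then $\binom{n-1}2+n-1$.
\end{proof}

\begin{lemma}\label{lem:stab}
Suppose $4\le k\le m$ and $n\ge10$, and let $f$ be general. If
$b\in\gl(E)$ and $(bf)|_{E'}=0$, then $bE'=0$.
\end{lemma}
\begin{proof}
Put $N=n-1$, so that $N\ge9$ and $4\le k\le N-4$. Write
$b|_{E'}=b'+\lambda\otimes e$, with $b'\in\gl(E')$ and $\lambda\in E'^*$.
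The hypothesis reads
\[
b'u+\lambda\wedge v=0.
\]
By \cite{AVE}, an irreducible representation of a simple group $G$ whose
dimension exceeds $\dim G$ has finite generic stabilizer. This applies to
$SL(E')$ and $\Lambda^kE'^*$, since $\binom Nk>N^2$. For the same reason
there is a nonconstant homogeneous invariant, so
$u\notin\mathfrak{sl}(E')u$. Thus $b'\mapsto b'u$ is injective on $\gl(E')$.
It suffices to prove that
\[
\mu_v\colon E'^*\to\Lambda^kE'^*/\gl(E')u,\qquad
\lambda\mapsto\lambda\wedge v,
\]
is injective for some $v$.

Suppose not. Take $\mu_v$ of maximal rank and $0\ne\lambda\in\ker\mu_v$. In
a linear space of maps, every member sends the kernel of a member of maximal
rank into the image of the latter. Hence
$\gl(E')u+\lambda\wedge\Lambda^{k-1}E'^*$ has dimension at most $N^2+N-1$.
Restricting forms to $H=\ker\lambda$, we obtain
\begin{equation}\label{eq:count}
\binom{N-1}{k-1}+\dim\gl(H)(u|_H)\le N^2+N-1 .
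\end{equation}
The binomial coefficient alone violates this inequality unless $(k,N)$ is
$(4,9)$, $(4,10)$, $(4,11)$ or $(5,9)$. In those cases, \eqref{eq:count}
implies $\dim\gl(H)(u|_H)\le33$.

The space $\Lambda^4\C^8$ is the isotropy representation of the split
symmetric pair of type $E_7$. Its quotient by $SL_8$ has dimension $7$, and
each fibre of the quotient map has finitely many orbits \cite{KR}. The group
$GL_8$ has finitely many orbits on $\Lambda^3\C^8$, hence on $\Lambda^5\C^8$
\cite{Gur}. So in $\Lambda^4\C^8$ and $\Lambda^5\C^8$, the union of the
orbits of dimension at most $33$ has codimension at least $23$. By
restriction to an $8$-dimensional subspace of $H$, the condition
$\dim\gl(H)(u|_H)\le33$ has codimension at least $23$ in $u$, for each fixed
$H$. Since $H$ varies in a family of dimension at most $10$, a general $u$
satisfies it for no $H$.
\end{proof}

\section{Two Koszul complexes}\label{sec:koszul}

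We now bound $I(f,q)$ in two situations. In each, we use the following
consequence of the hypercohomology spectral sequence. If
$\K_r\to\cdots\to\K_1\to\K_0$ is a complex of sheaves with
$H^{p-1}(\K_p)=0$ for all $p\ge2$, then
\begin{equation}\label{eq:edge}
H^0(\K_1)\to H^0(\K_0)\to\mathbb H^0(\K_\bullet)\quad\text{is exact.}
\end{equation}

\subsection{Arbitrary quadrics}
The next lemma is proved in \S\ref{ss:bott}.

\begin{lemma}\label{lem:bott}
Let $X=\Gr(k,E)$, with $k,m\ge2$ and $d\notin\{2n,2n+1\}$. Then
\[
H^j(X,\Lambda^iT_X\otimes L^{-j})=0\quad\text{for }1\le j\le d-1
\text{ and }i\in\{j,j+1\}.
\]
\end{lemma}

\begin{theorem}\label{thm:gl}
Let $X$ be as in Lemma~\ref{lem:bott}, and let $q$ be any nonzero section of
$L^2$. Then $I(f,q)\subseteq\gl(E)f$ for general $f$.
\end{theorem}
\begin{proof}
The map $\A\to L^2$, $\theta\mapsto\theta q$, is surjective over $M$. Choose
a birational morphism $\pi\colon W\to X$, with $W$ smooth and projective,
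which is an isomorphism over $M$ and for which the image of
$\pi^*\A\to\pi^*L^2$ is invertible. The kernel $\T$ is a subbundle of
$\pi^*\A$ of rank $d$, so $V$ generates $\T^*\otimes\pi^*L$. For general
$f$, the section $\theta\mapsto\theta f$ of this bundle has a finite zero
scheme, contained in $M$ and therefore equal to $Z(f)$. Its Koszul complex
\[
\K_p=\Lambda^p\T\otimes\pi^*L^{1-p},\qquad0\le p\le d,
\]
resolves $L|_{Z(f)}$. Thus $I(f)$ is the kernel of
$V\to\mathbb H^0(W,\K_\bullet)$.

Contraction with $\d f$ also defines a complex on $X$,
\[
\K'_p=\Lambda^p\A\otimes L^{1-p},\qquad0\le p\le d,
\]
from which we have omitted the term $p=d+1$. Because $\T$ has rank $d$, the
complex $\K_\bullet$ is contained in $\pi^*\K'_\bullet$. Since
$R\pi_*\OO_W=\OO_X$, it follows that $I(f)$ maps to zero in
$\mathbb H^0(X,\K'_\bullet)$. By \eqref{eq:atiyah} and
Lemma~\ref{lem:bott}, we have $H^{p-1}(\K'_p)=0$ for $2\le p\le d$. Now
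\eqref{eq:edge} gives $I(f)\subseteq H^0(X,\A)f=\gl(E)f$.
\end{proof}

\subsection{Congruences of lines}\label{ss:cong}
Take $k=3$ and $m\ge4$, and let $u$ be general. The variety
$Y\subset G=\Gr(2,E')$ of \S\ref{ss:q0} has dimension $m$, and
$\omega_Y=L^{-3}$ by adjunction. These are the Fano congruences of
\cite{DFMR}.

Let $D\subset Y$ be the divisor of the Gram determinant $q$, and let
$Y_0\subset D$ be the locus of totally isotropic planes. By Bertini's
theorem, $Y$ is transverse to the strata of $G$ on which the Gram matrix has
constant rank. So $Y_0$ is the transverse zero locus of a section of
$\Sym^2S^*$, and $\omega_{Y_0}$ is trivial. The divisor $D$ is smooth away
from $Y_0$. Along $Y_0$ it has the equation $ac=b^2$, where $a,b,c$ are part
of a system of local coordinates. The following facts are proved in
\S\ref{ss:Y}.

\begin{lemma}\label{lem:Y}
The variety $Y$ is connected, and has these properties.
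\begin{enumerate}
\item The restriction $\Lambda^2E'^*\to H^0(Y,L)$ is surjective, with kernel
$\{\iota_wu\colon w\in E'\}$.
\item If $\theta\in H^0(Y,\A)$ and $\theta q=0$, then $\theta=0$.
\item $\Gr_F^{m-2}H^{m-1}(Y\setminus D,\C)=0$, where $F$ is the Hodge
filtration.
\end{enumerate}
\end{lemma}

\begin{theorem}\label{thm:cong}
For general $v\in H^0(Y,L)$, we have $I(v,q|_Y)=0$.
\end{theorem}
\begin{proof}
Let $W$ be the blowup of $Y$ along $Y_0$, with exceptional divisor $B$, and
write $L$ also for its pullback. The reduced preimage $\Delta$ of $D$ has
simple normal crossings, and $\omega_W(\Delta)=L^{-1}(B)$.

The form $\nabla v$ is a section of $\Omega^1_W(\log\Delta)\otimes L$. Its
residue along each component of $\Delta$ is a nonzero multiple of $v$. So a
zero of $\nabla v$ on a stratum of $\Delta$ would be a singular zero of the
restriction of $v$ to that stratum, which Bertini's theorem excludes. The
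zero scheme of $\nabla v$ is therefore the finite scheme $Z(v)$, and
multiplication by $\nabla v$ makes
\[
\K_p=\Omega_W^{m-p}(\log\Delta)\otimes L^{2-p},\qquad0\le p\le m,
\]
a resolution of $L|_{Z(v)}$. Here $\K_0=L(B)$ and
$\K_1=T_W(-\log\Delta)(B)$.

A section of $\K_1$ gives a vector field on $Y\setminus Y_0$ tangent to $D$.
This lifts uniquely to a section of $\A$ that annihilates $q$, and the lift
extends across $Y_0$. Hence $H^0(\K_1)=0$, by Lemma~\ref{lem:Y}(2).

By Deligne's theorem \cite{Del}, the group
$H^1(\K_2)=H^1(\Omega^{m-2}_W(\log\Delta))$ is the one in
Lemma~\ref{lem:Y}(3), so it is zero. Steenbrink's vanishing theorem
\cite[Theorem~2]{Ste} states that, for a log resolution $(W,\Delta)$ of
$(Y,D)$ and an ample bundle $L'$ on $Y$,
\[
H^b(W,\Omega_W^a(\log\Delta)(-\Delta)\otimes L')=0\quad\text{if }a+b>m.
\]
Taking $L'=L^{p-2}$ and using Serre duality, we find that $H^{p-1}(\K_p)=0$
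for $p\ge3$. By \eqref{eq:edge}, restriction to $Z(v)$ is injective on
$H^0(\K_0)=H^0(Y,L)$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:bott}}\label{ss:bott}
We use Snow's form of Bott's theorem \cite{Sno}. For $t>0$, the group
$H^s(X,\Omega^a\otimes L^t)$ is nonzero if and only if some partition
$\lambda$ of $a$ in the $k\times m$ rectangle has no hook of length $t$, and
exactly $s$ hooks of length greater than $t$. A related analysis of such
partitions appears in \cite{GLLX}.

Suppose the group in the lemma is nonzero. We have
$\Lambda^iT_X\otimes L^{-j}=\Omega^{d-i}\otimes L^{n-j}$. If $j=n$, then
$d-i=n$, since $X$ has only diagonal Hodge numbers. This contradicts the
hypothesis on $d$. Otherwise put $t=|n-j|$, and apply Snow's theorem, after
Serre duality if $j>n$. We obtain a partition $\lambda$ for which $s\ge1$,
hence $t<n$, and for which the number $c=d-|\lambda|-s$ satisfies one of
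\begin{equation}\label{eq:cases}
\text{(i)}\ \ c\le1,\ s=n-t;\qquad\qquad
\text{(ii)}\ \ c\le0,\ s=d-n-t.
\end{equation}

The boundary of $\lambda$ determines a $k$-subset $A$ of $\{1,\dots,n\}$.
The cells of $\lambda$ correspond to the pairs $(a,b)$ with $a\in A$,
$b\notin A$ and $a>b$, and the hook length is $a-b$. For $1\le r\le t$, call
$\{r,r+t,\dots\}\subseteq\{1,\dots,n\}$ the $r$th \emph{runner}. The lengths
$\ell_1\ge\dots\ge\ell_t\ge1$ of the runners differ by at most one. Since no
hook has length $t$, the set $A$ meets runner $r$ in an initial segment, of
length $x_r$, say.

There are $x_r(\ell_{r'}-x_{r'})$ pairs with $a\in A$ on runner $r$ and
$b\notin A$ on runner $r'$. Put
\[
w_{rr'}=\begin{cases}\max(0,x_r-x_{r'})&\text{if }r\ge r',\\
\max(0,x_r-x_{r'}-1)&\text{if }r<r'.\end{cases}
\]
Of these pairs, $\binom{w_{rr'}+1}2$ have $a>b$, and $\binom{w_{rr'}}2$ have
$a-b>t$. Therefore
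\[
s=\sum_{r,r'}\binom{w_{rr'}}2,\qquad c=\sum_{r,r'}c_{rr'},\qquad
\text{where }c_{rr'}=x_r(\ell_{r'}-x_{r'})-w_{rr'}^2.
\]
Each $c_{rr'}$ is nonnegative, since
$w_{rr'}\le\min(x_r,\ell_{r'}-x_{r'})$.

Suppose $0<x_r<\ell_r$ for some $r$. Since $c\le1$, we have $x_r=1$,
$\ell_r=2$ and $c_{rr}=1$. As $n>2$, there is another runner $r'$, which
must be empty or full. The formula gives $c_{rr'}\ge1$ in the first case and
$c_{r'r}\ge1$ in the second, a contradiction. So every runner is empty or
full, and both kinds occur. If $r$ is full and $r'$ is empty, the formula
gives
\begin{equation}\label{eq:fullempty}
c_{rr'}\ge\min(\ell_r,\ell_{r'})\quad\text{unless }r>r'\text{ and }
\ell_r=\ell_{r'}.
\end{equation}

If all lengths are at least $2$, then \eqref{eq:fullempty} shows that they
all equal $\ell=n/t$, and that the empty runners come first. Hence
$s=(d/\ell^2)\binom\ell2=d(n-t)/(2n)$. Either case of \eqref{eq:cases} now
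gives $d=2n$, which was excluded.

Otherwise, some runner has length $1$, and all have length at most $2$. Let
$\alpha$ and $\beta$ be the numbers of full and of empty runners of length
$2$. Then $\alpha+\beta=n-t$ and $1\le s\le\alpha\beta$. By
\eqref{eq:fullempty}, we have $c\ge\min(\alpha,\beta)$. So
$c=\min(\alpha,\beta)=1$, and we are in case (i). But then
$s=\alpha+\beta>\alpha\beta$, a contradiction. \qed

\subsection{Proof of Lemma~\ref{lem:Y}}\label{ss:Y}
On $G$, Bott's theorem \cite[\S4.1]{Wey} takes the following form. For
$0\le h\le m$, let $J_h=\{0,\dots,m\}\setminus\{m-h\}$. The bundle
$\Sym^aS^*\otimes\Lambda^hQ(-t)$ has no cohomology if $t-1$ or $t-a-2$ lies
in $J_h$. Otherwise its cohomology is an irreducible representation, in
degree
\[
\#\{y\in J_h\colon y<t-1\}+\#\{y\in J_h\colon y<t-a-2\}.
\]
We apply this to twists of the Koszul resolution of $\OO_Y$, whose terms are
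$\Lambda^hQ(-h)$.

For $\OO_Y$, only the term $h=0$ has cohomology, so $Y$ is connected. For
$\OO_Y(1)$, only $h=0$ and $h=1$ contribute, with sections $\Lambda^2E'^*$
and $E'$. This proves (1).

For $\Sym^2S(c)|_Y$, the two numbers to be tested are $h+1-c$ and $h-2-c$.
Let $c\in\{-1,0,1\}$. Since $m\ge4$, one of them lies in $J_h$ unless
$(c,m,h)=(1,4,2)$. In that case the cohomology is one-dimensional, in degree
$2$. Thus $\Sym^2S$ and $\Sym^2S(-1)$ have no cohomology on $Y$, and
$h^0(Y,\Sym^2S(1))\le1$. Combine this with Kodaira vanishing and the
resolution
\[
0\to\OO_Y(-3)\to\Sym^2S(-1)\to\Sym^2S\to\OO_Y\to\OO_{Y_0}\to0 .
\]
We find that $H^0(\OO_{Y_0})=\C$, and that the sections of $L$ on $Y$ that
vanish on $Y_0$ form a space of dimension at most one.

Now suppose $\theta q=0$. Then $\theta$ lies in the Lie algebra of the
linear algebraic group of automorphisms of $(Y,L,q)$. This group preserves
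the singular locus $Y_0$ of $D$. Its identity component acts trivially on
$Y_0$, since a smooth projective variety with trivial canonical bundle is
not uniruled. So along $Y_0$, the field $\theta$ is a constant multiple of
the Euler field. Subtract this multiple to obtain $\theta'$. For every
$g\in H^0(Y,L)$, the section $\theta'g$ vanishes on $Y_0$.

If $\theta'\ne0$, these sections are all multiples of one nonzero section
$g_0$. Then $\theta'/g_0$ is a nonzero section of $\A\otimes L^{-1}$, and so
$H^0(T_Y\otimes L^{-1})\ne0$. By Wahl's theorem \cite{Wah}, this happens for
a polarized manifold of dimension $m\ge2$ only if it is $(\P^m,\OO(1))$.
That is impossible here, as $\omega_Y=L^{-3}$ and $m\ge4$. So $\theta$ is a
multiple of the Euler field, and $\theta q=0$ forces $\theta=0$. This proves
(2).

Since $D$ has quotient singularities, it satisfies Poincar\'e duality with
rational coefficients, and there is a Gysin sequence
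\[
H^{m-1}(Y)\to H^{m-1}(Y\setminus D)\to H^{m-2}(D)\to H^m(Y).
\]
The last map is injective, by the weak and hard Lefschetz theorems. So (3)
will follow from $h^{m-2,1}(Y)=0$. For this we use a correspondence from
\cite{BFM}. Let $X_u\subset\Gr(3,E')$ be the smooth hyperplane section
$u=0$, of dimension $3m-4$. The variety of flags $y\subset x$ with $y\in G$
and $x\in X_u$ is a $\P^2$-bundle over $X_u$. It is also a $\P^{m-1}$-bundle
over $Y$ and a $\P^{m-2}$-bundle over $G\setminus Y$. Hence the
Hodge--Deligne polynomials $P(-;s,t)$ satisfy
\[
P(\P^2)P(X_u)=P(\P^{m-2})P(G)+(st)^{m-1}P(Y).
\]
The off-diagonal Hodge numbers of $X_u$ occur only in degree $3m-4$. So
those of $Y$ occur only in degrees congruent to $m$ modulo $2$. Since
$m-2\ne1$, we conclude that $h^{m-2,1}(Y)=0$. \qed

\section{Critical tensors span the critical space}\label{sec:span}

From here on, $q$ is again the Gram determinant. We can now prove the main
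result.

\begin{theorem}\label{thm:main}
Let $1\le k\le n-1$, and let $f\in\Lambda^kE^*$ be general. Then
$I(f)=\so(E)f$. Equivalently, the critical tensors of $f$ span $H_f$. If
$3\le k\le n-3$, their span has dimension $\binom nk-\binom n2$.
\end{theorem}

Two consequences follow. The first is the alternating version of the
Eckart--Young theorem of \cite{DOT}. It applies in particular to the cones
over the secant varieties of $X$, that is, to approximation by tensors of
bounded border rank.

\begin{corollary}\label{cor:EY}
A general $f$ is a linear combination of its critical tensors. So is every
critical point of $q(f-x)$ on the smooth locus of any $SO(E)$-invariant
subvariety of $\Lambda^kE$.
\end{corollary}
\begin{proof}
Every tensor $x$ is orthogonal to $\so(E)x$, so $f\in H_f$. If $x$ is a
critical point, then $f-x$ is also orthogonal to $\so(E)x$. Hence
$\ip{\xi f,x}=-\ip{f,\xi x}=0$ for $\xi\in\so(E)$, and $x\in H_f$, as in
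\cite{Ott}.
\end{proof}

\begin{corollary}\label{cor:values}
There is a dense, open, $O(E)$-invariant set $U\subseteq V$ in which the
tensors with any given list of singular values form finitely many
$O(E)$-orbits.
\end{corollary}
\begin{proof}
Choose $U$ so that $\Sigma\to V$ is a finite covering over $U$, and so that
$I(f)=\so(E)f$ has constant dimension on $U$. Locally, the critical points
are holomorphic functions $x_i(f)$ with $q(x_i)=1$. The singular values
$\sigma_i=f(x_i)$ have differentials $g\mapsto g(x_i)$, whose common kernel
is $I(f)$. So each orbit is open in the algebraic set of tensors of $U$ with
the same singular values.
\end{proof}

The inductive step in the proof of the theorem depends on the critical set
of the degenerate quadric $q_0$ of \S\ref{ss:q0}.

\begin{proposition}\label{prop:q0}
Suppose $3\le k\le m$ and $(k,m)\ne(3,3),(4,4)$, and let
$f=u+e^*\wedge v$ be general. If $g\in\Lambda^{k-1}E'^*$ and
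$e^*\wedge g\in I(f,q_0)$, then $g=\iota_wu$ for some $w\in E'$.
\end{proposition}
\begin{proof}
If $k=3$, then $g$ vanishes on $Z(v|_Y,q|_Y)$. The claim follows from
Theorem~\ref{thm:cong} and Lemma~\ref{lem:Y}(1).

If $k\ge4$, then $d-2n=(k-2)(m-2)-4\ge2$. By Theorem~\ref{thm:gl}, we have
$e^*\wedge g=bf$ for some $b\in\gl(E)$, and so $(bf)|_{E'}=0$. In format
$(4,5)$, Example~\ref{ex:45} shows that $b\in\n$, as required.

In the other formats, Lemma~\ref{lem:stab} gives $bE'=0$. Writing $be=ce+w$,
we get $g=cv+\iota_wu$. The scheme $Z(f,q_0)$ is nonempty, since
$\dim I(f,q_0)\le n^2<\dim V$. At its points, $\iota_wu$ vanishes on $y$,
while $v(y)=f((e+w')\wedge y)$ is nonzero for any $w'\in E'$. Hence $c=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By duality, assume $k\le m$. The case $k=1$ is trivial. For $k=2$, the space
$H_f$ is the Cartan subalgebra of $\so(E)$ that contains $f$, and it is
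spanned by the summands of the normal form of $f$.

For $k\ge3$, it suffices by \eqref{eq:easy} and Lemma~\ref{lem:so} to show
that $\dim I(f)\le\binom n2$. The formats $(3,3)$ and $(4,4)$ are treated in
Examples~\ref{ex:33} and~\ref{ex:44}. In any other format we have
$m-1\ge3$, and by induction on $n$ the theorem holds in format $(k,m-1)$.
Take $u$ and $v$ general, and consider
\[
f_\epsilon=u+\epsilon\,e^*\wedge v .
\]

Let $z$ be a critical point of $\phi_u$ on $\Gr(k,E')$. It is nondegenerate,
and $u(z)\ne0$. A nearby point of $X$ is the graph of a linear function
$\psi\colon x'\to\C e$ on a nearby $x'\in\Gr(k,E')$, and there
\[
\phi_{f_0}=\phi_u(x')\,(1+\ip{\psi,\psi})^{-1/2}.
\]
So $z$ is a nondegenerate critical point of $\phi_{f_0}$ on $X$, and it is
the limit of nondegenerate critical points of $\phi_{f_\epsilon}$. By
induction, the points $z$ span a subspace of codimension $\binom{n-1}2$ in
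$\Lambda^kE'$.

Next, for $\epsilon\ne0$, use the coordinates $x=(e+\epsilon w)\wedge y$.
Then
\[
\epsilon^{-1}\phi_{f_\epsilon}
=\frac{v(y)+u(w\wedge y)}{\big(q(y)+\epsilon^2q(w\wedge y)\big)^{1/2}}.
\]
The right side is holomorphic in $\epsilon$, and equals
\eqref{eq:lagrange} at $\epsilon=0$. The points $(y,w)$ of $Z(f_1,q_0)$ are
nondegenerate. Each of them therefore gives a nondegenerate critical point
of $\phi_{f_\epsilon}$, which tends to $e\wedge y$ as $\epsilon\to0$. By
Proposition~\ref{prop:q0}, these limits span a subspace of codimension at
most $n-1$ in $e\wedge\Lambda^{k-1}E'$.

Since $\Lambda^kE=\Lambda^kE'\oplus(e\wedge\Lambda^{k-1}E')$, the
nondegenerate critical points of $\phi_{f_\epsilon}$ span a subspace of
codimension at most $\binom{n-1}2+n-1=\binom n2$ for small $\epsilon\ne0$.
Lemma~\ref{lem:semi} gives the same bound for general $f$.
\end{proof}

\section{Three examples}\label{sec:examples}

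It remains to treat the formats $(3,3)$, $(4,4)$ and $(4,5)$. The arguments
are independent of \S\ref{sec:span}. In each case, we find critical points
of a symmetric tensor on products of projective spaces inside $X$.

Let $E=W_1\oplus\dots\oplus W_k$ be an orthogonal decomposition, with
$k\ge3$. Let $\Gamma$ be the group that acts on the summands by signs whose
product is $1$. Then $X_0=\prod_i\P(W_i)$ is a component of the fixed locus
of $\Gamma$ in $X$. If $f$ and the quadric are $\Gamma$-invariant, the
normal derivatives of $\phi_f$ vanish along $X_0$. So a critical point of
$\phi_f|_{X_0}$ is critical on $X$. If the Hessian in the normal directions
is nondegenerate at such a point, then the normal derivatives are local
equations for $X_0$, and the two critical schemes agree there.

\begin{lemma}\label{lem:cube}
Suppose each $W_i$ is a plane, and let $\xi_i$ generate $\so(W_i)$. Let $T$
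be a multilinear form on $\prod_iW_i$ which is either general, or general
among the forms fixed by a simultaneous reflection of all the $W_i$. Then
the critical scheme of $T$ on $X_0$ is finite, and the multilinear forms
that vanish on it are spanned by $\xi_1T,\dots,\xi_kT$.
\end{lemma}
\begin{proof}
The variety $X_0$ is toric under $\prod_iSO(W_i)$. Its polytope is a cube,
and its boundary is the ample divisor $q=0$. On the open orbit, the critical
scheme is defined by $\xi_1T=\dots=\xi_kT=0$. A solution of these equations
on a boundary orbit is a singular zero of the restriction of $T$ to that
orbit, because an isotropic vector of $W_i$ is an eigenvector of $\xi_i$
with nonzero eigenvalue.

In isotropic bases, invariance under the reflection equates the coefficients
of $T$ at opposite vertices of the cube. No proper face contains two
opposite vertices, so under either hypothesis $T$ is general on each
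boundary orbit. By Bertini's theorem, the equations have no solution on the
boundary. They therefore define a finite complete intersection, and the last
claim holds because $X_0$ is arithmetically Cohen--Macaulay.
\end{proof}

\begin{example}\label{ex:33}
In format $(3,3)$, let $f=T$ be a general element of
$W_1^*\otimes W_2^*\otimes W_3^*\subset V$, where the $W_i$ are planes. The
universal family $\Sigma$ for $X_0$ is irreducible of dimension $8$. The
normal Hessian is nondegenerate at its points $(z,\ip{z,-})$, and hence at
every critical point of a general $T$. By Lemma~\ref{lem:cube}, these points
span a space of dimension at least $5$. Lemma~\ref{lem:semi} gives
$\dim I(f)\le20-5=\binom62$ for general $f$.
\end{example}

\begin{example}\label{ex:44}
In format $(4,4)$, take an orthonormal basis $\{e_\nu\}$ indexed by
$\nu\in\F_2^3$. The characters of $\F_2^3$ act on $E$ by sign changes, and
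they grade $V=\bigoplus_\nu V_\nu$ by the sum of the indices of a monomial.
Let $f$ be a general element of $V_0$. Its monomials are indexed by the $14$
affine planes in $\F_2^3$.

For $\delta\ne0$, the pairs $\{e_\nu,e_{\nu+\delta}\}$ span four planes
$W_1,\dots,W_4$. Write $X_\delta=\prod_i\P(W_i)$. A monomial with one index
from each pair has degree $0$ or $\delta$, and we call it even or odd
accordingly. This is its parity under a simultaneous reflection. With
$\omega_i$ the area form of $W_i$, we have
\[
f=T+\sum_{j<l}c_{jl}\,\omega_j\wedge\omega_l,
\]
where $T$ is a general even form and the $c_{jl}=c_{lj}$ are independent
general scalars. So $f$ is $\Gamma$-invariant. Its critical scheme
$Z_\delta$ on $X_\delta$ is finite and depends only on $T$.

At a point $z_1\wedge\dots\wedge z_4$ of $Z_\delta$, choose $w_i\in W_i$
with $\omega_i(z_i,w_i)=1$. Normal coordinates $\tau_{ij}$ are given by
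$\bigwedge_i(z_i+\sum_{j\ne i}\tau_{ij}w_j)$. The part of the normal Hessian
that depends on the $c_{jl}$ is linear in them. It is a direct sum over the
three partitions $\{i,j\}\cup\{h,l\}$ of $\{1,2,3,4\}$, where the summand
pairs $(\tau_{ij},\tau_{ji})$ with $(\tau_{hl},\tau_{lh})$ by a nonzero
multiple of
\begin{equation}\label{eq:hess}
\begin{pmatrix}\pm c_{jl}&\pm c_{jh}\\ \pm c_{il}&\pm c_{ih}\end{pmatrix}.
\end{equation}
These matrices are invertible for general $c_{jl}$. So the determinant of
the normal Hessian is a polynomial in the $c_{jl}$ with nonzero leading
form, and $Z_\delta$ is an open subscheme of $Z(f)$.

The space of forms that vanish on all seven schemes $Z_\delta$ is graded. By
Lemma~\ref{lem:cube}, each of its elements restricts on $X_\delta$ to a
combination of the four odd forms $\xi_iT$. Restriction to $X_\delta$ is
injective on $V_\delta$, since four distinct indices with sum $\delta$
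cannot include a pair $\{\nu,\nu+\delta\}$. So the part of degree $\delta$
has dimension at most $4$. An element of degree $0$ restricts to zero on
every $X_\delta$. It is then zero, because each affine plane has one index
from each pair for some $\delta$. Lemma~\ref{lem:semi} gives
$\dim I(f)\le7\cdot4=\binom82$ for general $f$.
\end{example}

\begin{example}\label{ex:45}
In format $(4,5)$, we claim that for general $f$,
\begin{equation}\label{eq:45}
\{b\in\gl(E)\colon(bf)|_{E'}=0\text{ and }bf\in I(f,q_0)\}=\n .
\end{equation}
The left side contains $\n$, by \eqref{eq:n}. By Lemma~\ref{lem:semi}, it
suffices to find one $f$, and a finite open subscheme
$Z_0\subseteq Z(f,q_0)$, for which $(bf)|_{E'}=0$ and $(bf)|_{Z_0}=0$
together imply $b\in\n$.

Give $E'$ the basis $\{e_\nu\}$ of Example~\ref{ex:44}, and give $e$ degree
$0$. Let $f=u+e^*\wedge v$, with $u$ and $v$ general of degree $0$. For
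$\delta\ne0$, let $W_1=\ip{e,e_0,e_\delta}$, and let $W_2,W_3,W_4$ be the
other three planes as before. Both $f$ and $q_0$ are $\Gamma$-invariant. On
$W_2\times W_3\times W_4$, define the trilinear forms
\[
\alpha=f(e_0,-),\qquad\beta=f(e,-),\qquad\gamma=f(e_\delta,-).
\]
Label the two basis vectors of each plane $0$ and $1$, so that the indices
of the vectors labelled $0$ sum to zero. Then $\alpha$ and $\beta$ are
general combinations of the even monomials $[000],[110],[101],[011]$, and
$\gamma$ is a general combination of the odd ones.

The even forms have the four odd coordinate points of $(\P^1)^3$ as their
base locus, and vice versa. So $C=\{\alpha=\gamma=0\}$ avoids all base
points, and is a smooth connected curve of genus one and degree $6$. On
$X_\delta=\prod_i\P(W_i)$, write $z_1=e+se_0+te_\delta$. Then
\[
f\,q_0^{-1/2}=(\beta+s\alpha+t\gamma)\,q(z_2\wedge z_3\wedge z_4)^{-1/2}.
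\]
Its critical scheme $Z_\delta$ is isomorphic to the divisor of zeros of
$\d\log(\beta^2/q)$ on $C$. This one-form has poles at the six simple zeros
of $\beta$, and at the zeros of $q$, which are distinct from them. So
$Z_\delta$ has length at least $7$. A trilinear form that vanishes on
$Z_\delta$ therefore vanishes on $C$, and lies in $\ip{\alpha,\gamma}$.

For the normal Hessian, take $w_1=e_\delta$ and
$\omega_1=e^*\wedge e_\delta^*$. The coefficients $c_{jl}$ of
$\omega_j\wedge\omega_l$ in $f$ are independent of $\alpha,\beta,\gamma$,
and they contribute \eqref{eq:hess} in the twelve coordinates $\tau_{ij}$.
There are three more normal coordinates, which add $\psi_ie_0$ to $z_i$ for
$i=2,3,4$. They do not occur in this contribution. In the coordinates
$\psi_i$ alone, the function is a nonzero multiple of
$(1+\sum\psi_i^2)^{-1/2}$. So the determinant again has a nonzero leading
form in the $c_{jl}$, and $Z_0=\bigcup_\delta Z_\delta$ is open in
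$Z(f,q_0)$.

Now suppose $(bf)|_{E'}=0$ and $(bf)|_{Z_0}=0$. These conditions respect the
grading, so we may assume $b$ is homogeneous. After subtracting an element
of $\n$, we may also assume $be\in\C e$. We show that $b=0$.

If $b$ has degree $0$, write $be_\nu=b_\nu e_\nu$ for $\nu\ne0$,
$be_0=\mu e_0+\lambda e$, and $be=ce$. The coefficients of $(bf)|_{E'}$ at
the seven affine planes $P$ that miss $0$ give $\sum_{\nu\in P}b_\nu=0$. The
incidence matrix of these planes is invertible, so all $b_\nu$ vanish. The
other seven coefficients give $\mu\,\iota_{e_0}u+\lambda v=0$, so
$\mu=\lambda=0$. Then $bf=c\,e^*\wedge v$, and $c=0$ because $\beta$ does
not vanish on $Z_\delta$.

If $b$ has degree $\delta\ne0$, then $be=0$, $be_0=\mu e_\delta$ and
$be_\delta=\mu'e_0+\lambda e$. On trilinear forms, $b$ induces an operator
$b'$ that changes the $i$th label from $0$ to $1$ with coefficient $l_i$,
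and from $1$ to $0$ with coefficient $r_i$, summed over $i=1,2,3$. Since
$b'\beta$ is odd, the conditions on $b$ imply
\[
b'\alpha+\mu\gamma=0,\qquad b'\beta+\kappa\gamma=0,\qquad
b'\gamma+\mu'\alpha+\lambda\beta=0
\]
for some scalar $\kappa$. The first two conditions are eight linear
equations in the eight unknowns $l_i,r_i,\mu,\kappa$. Specialize to
$\alpha=[000]$, $\beta=[110]+[101]+[011]$ and $\gamma=[111]$. The equations
become $l_i=\mu=\kappa=0$ and $r_1+r_2=r_1+r_3=r_2+r_3=0$, which have only
the zero solution. The same is then true for general $\alpha,\beta,\gamma$.
The third condition now gives $\mu'=\lambda=0$. This proves \eqref{eq:45}.
\end{example}

\begin{thebibliography}{99}

\bibitem{AVE} E.~M. Andreev, E.~B. Vinberg, A.~G. Elashvili, \emph{Orbits of
greatest dimension in semi-simple linear Lie groups}, Funct. Anal. Appl.
\textbf{1} (1967), 257--261.

\bibitem{BFM} M. Bernardara, E. Fatighenti, L. Manivel, \emph{Nested
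varieties of K3 type}, J. \'Ec. polytech. Math. \textbf{8} (2021), 733--778.

\bibitem{CDFV} D. Cohen, G. Denham, M. Falk, A. Varchenko, \emph{Critical
points and resonance of hyperplane arrangements}, Canad. J. Math.
\textbf{63} (2011), 1038--1057.

\bibitem{Del} P. Deligne, \emph{Th\'eorie de Hodge II}, Publ. Math. IH\'ES
\textbf{40} (1971), 5--57.

\bibitem{DFMR} P. De Poi, D. Faenzi, E. Mezzetti, K. Ranestad, \emph{Fano
congruences of index $3$ and alternating $3$-forms}, Ann. Inst. Fourier
\textbf{67} (2017), 2099--2165.

\bibitem{DHOST} J. Draisma, E. Horobe\c{t}, G. Ottaviani, B. Sturmfels,
R. Thomas, \emph{The Euclidean distance degree of an algebraic variety},
Found. Comput. Math. \textbf{16} (2016), 99--149.

\bibitem{DOT} J. Draisma, G. Ottaviani, A. Tocino, \emph{Best rank-$k$
approximations for tensors: generalizing Eckart--Young}, Res. Math. Sci.
\textbf{5} (2018), Paper No.~27.

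\bibitem{FO} S. Friedland, G. Ottaviani, \emph{The number of singular vector
tuples and uniqueness of best rank-one approximation of tensors}, Found.
Comput. Math. \textbf{14} (2014), 1209--1242.

\bibitem{GLLX} S. Galkin, N.~C. Leung, C. Li, R. Xiong, \emph{A-D-E
diagrams, Hodge--Tate hyperplane sections and semisimple quantum
cohomology}, preprint, 2025.

\bibitem{Gre} M. Green, \emph{The period map for hypersurface sections of
high degree of an arbitrary variety}, Compositio Math. \textbf{55} (1985),
135--156.

\bibitem{Gur} G.~B. Gurevich, \emph{Foundations of the theory of algebraic
invariants}, Noordhoff, Groningen, 1964.

\bibitem{KR} B. Kostant, S. Rallis, \emph{Orbits and representations
associated with symmetric spaces}, Amer. J. Math. \textbf{93} (1971),
753--809.

\bibitem{Ott} G. Ottaviani, \emph{The critical space for orthogonally
invariant varieties}, Vietnam J. Math. \textbf{50} (2022), 615--622.

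\bibitem{OP} G. Ottaviani, R. Paoletti, \emph{A geometric perspective on the
singular value decomposition}, Rend. Istit. Mat. Univ. Trieste \textbf{47}
(2015), 107--125.

\bibitem{Sil} R. Silvotti, \emph{On a conjecture of Varchenko}, Invent.
Math. \textbf{126} (1996), 235--248.

\bibitem{Sno} D. Snow, \emph{Cohomology of twisted holomorphic forms on
Grassmann manifolds and quadric hypersurfaces}, Math. Ann. \textbf{276}
(1986), 159--176.

\bibitem{ST} L. Sodomaco, E.~T. Turatti, \emph{The span of singular tuples
of a tensor beyond the boundary format}, J. Symbolic Comput. \textbf{120}
(2024), 102230.

\bibitem{Ste} J.~H.~M. Steenbrink, \emph{Vanishing theorems on singular
spaces}, Ast\'erisque \textbf{130} (1985), 330--341.

\bibitem{TV} E.~T. Turatti, E. Ventura, \emph{On defective spans of singular
vector tuples beyond the boundary format}, arXiv:2605.22118.

\bibitem{Wah} J. Wahl, \emph{A cohomological characterization of $\P^n$},
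Invent. Math. \textbf{72} (1983), 315--322.

\bibitem{Wey} J. Weyman, \emph{Cohomology of vector bundles and syzygies},
Cambridge Tracts in Math. 149, Cambridge Univ. Press, 2003.

\end{thebibliography}

\end{document}
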